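\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\e}{\varepsilon}
\newcommand{\heading}[1]{\bigskip\bigskip\noindent{\sc #1}\par\nopagebreak\medskip\noindent}

\begin{document}

\title{On the diffeomorphism groups of sufficiently ample surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X$ be a smooth hypersurface section of degree at least eight of any simply
connected smooth projective threefold. We show that an isometry of $H_2(X)$
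which fixes the canonical class is induced by a diffeomorphism if and only if
it has spinor norm one. The same holds for cyclic covers of simply connected
surfaces with sufficiently ample branch curve, and for the double quadrics in a
question of Friedman and Morgan. The proof presents $X$ as a fibre sum and finds
enough embedded spheres of square $-2$ to span the whole orthogonal complement
of the canonical class.
\end{abstract}

\heading{Introduction}
Every isometry of the intersection form of a closed simply connected
four-manifold is induced by a homeomorphism \cite{f}. Which isometries are
induced by diffeomorphisms, always taken to preserve the orientation, is known
in few cases. Among algebraic surfaces these include the rational surfaces
\cite{wall},\cite{fm1}, the $K3$ surface \cite{d}, and the minimal elliptic
surfaces of positive Euler number, where L\"onne \cite{l} completed the work of
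Friedman and Morgan \cite{fm}.

For a minimal surface of general type with $p_g>0$, Seiberg-Witten theory
imposes two conditions: the canonical class $k$ is preserved up to sign, and
this sign determines the spinor norm. The classical source of diffeomorphisms is
monodromy. For complete intersections in projective space it yields all
isometries fixing $k$ which these conditions allow \cite{be},\cite{e},\cite{eo}.
But the monodromy of a linear system on a threefold $V$ fixes all of $H^2(V)$,
and so it leaves a gap of infinite index as soon as $b_2(V)>1$.

Friedman and Morgan asked in \cite{fm2} whether an asymmetry of this kind, imposed
by algebraic geometry, is seen by the smooth structure. Their test case is the
double cover of $\PP^1\times\PP^1$ with a branch curve of general bidegree: must
a diffeomorphism preserve the two rulings up to sign? The question reappears in
the remarks to Problem 4.101 of \cite{ki}. Akhmedov and Katzarkov \cite{ak}
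recently answered it in the negative for bidegree $(6,12)$. With Auroux
\cite{aak} they showed that Lagrangian spheres span $k^\perp$, and represent all
its classes of square $-2$, on the Horikawa surfaces with $k^2$ divisible by
$16$.

We show that the gap closes for all sufficiently ample surfaces, with a bound
which does not depend on the ambient variety. Let $O$ be the orthogonal group of
$H_2(X)$, $O_k$ the stabilizer of $k$, and $O'_k\subset O_k$ the subgroup of
elements of real spinor norm one. These are the elements which preserve the
orientation of the maximal positive definite subspaces.

\begin{main}
Let $X$ be one of the following surfaces:
\begin{enumerate}
\item[i)] a smooth surface in a simply connected smooth projective threefold,
linearly equivalent to a sum of eight very ample divisors,
\item[ii)] the cyclic cover of degree $d\geq2$ of a simply connected smooth
projective surface, branched along a smooth curve in $|dL|$, where $L$ is a sum
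of seven very ample divisors,
\item[iii)] the double cover of $\PP^1\times\PP^1$ branched along a smooth curve
of bidegree $(2p,2q)$, where $p,q\geq3$ and $(p,q)\neq(3,3)$.
\end{enumerate}
Then $O'_k$ is generated by reflections in smoothly embedded spheres of square
$-2$, and the image of $\Diff(X)$ in $O$ is\\[.2cm]
\begin{tabular}{lp{8.8cm}}
$\quad O'_k\cdot\{\sigma_*,\id\}$ & if $X$ has a diffeomorphism $\sigma$ with
$\sigma_*k=-k$, as it does whenever $X$ is deformation equivalent to its complex
conjugate,\\[.1cm]
$\quad O'_k$ & otherwise.
\end{tabular}
\end{main}

\noindent
Case i) contains all smooth hypersurface sections of degree at least eight, for
any projective embedding of the threefold. It follows that on all these surfaces
every class which is not proportional to $k$ has an infinite orbit under
$\Diff(X)$. This applies to the rulings in case iii), so the answer to the
question of Friedman and Morgan is negative in all these bidegrees.

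The first part of the paper constructs the diffeomorphisms. As in \cite{fm} and
\cite{l}, we glue vanishing discs across a fibre sum and apply a theorem of
Ebeling to the resulting spheres. What is new is the reason why there are enough
of them. We write $X$ as the fibre sum of two Lefschetz fibrations with the same
vanishing cycles. Two thimbles from opposite sides form a sphere as soon as
their boundaries are isotopic in the closed fibre, whether or not an algebraic
degeneration accounts for this. Modulo these spheres the class of a thimble is
therefore a function of its boundary curve, and this function is twist-linear in
the sense of Humphries and Johnson \cite{hj}. We show that it can record only a
homology class and a winding number, and the winding number accounts for $k$.

This step rests on the description of vanishing cycles by Salter \cite{s} and by
Banerjee and Salter \cite{bs}, and on the generators for framed mapping class
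groups found by Calderon and Salter \cite{cs}. The preprint \cite{bs} is needed
for cases i) and ii) only.

The second part recalls the known restrictions from Seiberg-Witten theory and
completes the proof. We do not decide whether $\sigma$ exists when $X$ is not
deformation equivalent to its conjugate, and we do not claim that our spheres are
Lagrangian. Homology has integer coefficients and is identified with cohomology
by Poincar\'e duality. For Lefschetz pencils we refer to \cite{la}.

\heading{Embedded spheres in ample surfaces}
A curve on an oriented real surface is an oriented simple closed curve up to
isotopy. We write $\bar a$ for the reverse of $a$, and $T_b$ for the Dehn twist
which acts on homology by $a\mapsto a+\langle a,b\rangle b$.

A framing of a surface with boundary is a nowhere vanishing vector field. It
assigns to each curve the winding number $w(a)\in\Z$ of its tangent vector
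relative to the field. One has $w(T_ba)=w(a)+\langle a,b\rangle w(b)$, and the
winding numbers of the boundary curves of a subsurface add up to its Euler
number.

Let $C$ be a closed surface of genus $g$ and $r$ a positive divisor of $2g-2$. An
$r$-spin structure is a class $\phi\in H^1(UC;\Z/r)$ on the unit tangent bundle
which takes the value one on the fibre. A curve is {\it admissible} if it is
non-separating and $\phi$ vanishes on its tangent lift.

Let $L$ be a very ample divisor on a simply connected smooth projective surface
$Y$, and let $r$ be the divisibility of $K_Y+L$ in $H^2(Y)$. We call $L$ {\it
full} if a smooth member $C\in|L|$ has genus at least five and carries an
$r$-spin structure whose admissible curves are exactly the vanishing cycles of
$|L|$. Vanishing cycles are taken along arbitrary paths. By Zariski's theorem all
of them occur in any one Lefschetz pencil through $C$.

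\begin{thm}[\cite{bs},\cite{s}]
\label{full}
The divisor $L$ is full in each of the following cases:
\begin{itemize}
\item $L$ is a sum of seven very ample divisors,
\item $Y$ is toric and the general member of $|L|$ is non-hyperelliptic of genus
at least five.
\end{itemize}
\end{thm}

\noindent
These are \cite[Thm.~A, Cor.~1.6]{bs} and \cite[Thm.~A]{s}. There $r$ is the
divisibility in the Picard group, which is primitive in $H^2(Y)$. No vanishing
cycle separates, because all of them are conjugate under monodromy. For the genus
in the first case recall that $K_Y+3H$ is nef for every ample $H$. Hence
$K_Y+\frac37L$ is nef and $2g-2\geq\frac47L^2\geq28$.

\begin{thm}[{\cite[Thm.~B, Prop.~2.15]{cs}}]
\label{framed}
Let $S$ be a compact connected framed surface of genus at least five, and let
$c_1,\ldots,c_n$ be curves of winding number zero such that:
\begin{itemize}
\item $c_1,\ldots,c_{10}$ meet pairwise at most once, according to a tree which
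contains $E_6$, and their regular neighbourhood $S_{10}$ has genus five,
\item for $j>10$ the curve $c_j$ meets $S_{j-1}$ in a single arc, $S_j$ denoting a
regular neighbourhood of $S_{j-1}\cup c_j$,
\item $S_n=S$.
\end{itemize}
Then the twists $T_{c_j}$ generate the group of mapping classes which preserve
the framing relative to the boundary. This group acts transitively on the
unoriented non-separating curves of winding number zero.
\end{thm}

\begin{lemma}
\label{basis}
Every compact connected framed surface $S$ of genus at least five contains curves
$c_j$ as in theorem \ref{framed}. They are non-separating and form a basis of
$H_1(S)$.
\end{lemma}

\proof
Choose a subsurface $S_{10}$ of genus five with connected boundary. Up to
diffeomorphism and homotopy it has two framings, distinguished by the Arf
invariant of the quadratic form $w+1$ on $H_1(S_{10};\Z/2)$, see
\cite[Thm.~2.9]{rw}. Plumb ten annuli along each of the trees $T_{2,3,7}$ and
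$T_{2,5,5}$, and frame the result so that all cores have winding number zero. The
quadratic forms are the reductions modulo two of the even lattices given by these
diagrams, whose determinants are $1$ and $5$ up to sign. So both forms are
non-degenerate, which means that both plumbings have genus five and connected
boundary, and their Arf invariants are $0$ and $1$. One of them is therefore
isomorphic to the framed surface $S_{10}$. This provides $c_1,\ldots,c_{10}$.

A band sum of two disjoint curves among these is a non-separating curve
$c\subset S_{10}$ with $w(c)=\pm1$. Now $S$ is obtained from $S_{10}$ by attaching
one-handles in succession. Close up the core of each handle by an arc in the
surface built before it which crosses $c$ exactly once, and apply a power of
$T_c$ to make the winding number zero. This gives the remaining $c_j$, one for
each new generator of the first homology. Each $c_j$ meets some curve exactly
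once, so it does not separate.
\qed

\noindent
The next lemma is a version, for admissible curves, of the principle from
\cite{hj} that twist-linear functions are winding numbers.

\begin{lemma}
\label{linear}
Let $C$ be a closed surface of genus $g\geq5$ with an $r$-spin structure, and put
$m=(2g-2)/r$. The admissible curves span $H_1(C)$, and two of them have
intersection number one.

Let $\Phi$ be a map from the admissible curves to an abelian group $G$ whose
values generate $G$ and satisfy
$$
\Phi(\bar a)=-\Phi(a),\qquad
\Phi(T_b^{\pm1}a)=\Phi(a)\pm\langle a,b\rangle\Phi(b).
$$
If $\partial:G\to H_1(C)$ is a homomorphism with $\partial\Phi(a)=[a]$, then the
kernel of $\partial$ has at most $m$ elements.
\end{lemma}

\proof
Take a vector field on $C$ without zeros outside two disjoint open discs
$D_1,D_2$, in which it has the indices $-r$ and $-(m-1)r$. As both are divisible
by $r$, its winding numbers modulo $r$ define an $r$-spin structure on $C$. This
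differs from the given one by the reduction of a class in $H^1(C)=[C,S^1]$, and
after rotating the field by a suitable map $C\to S^1$ the two agree.

Let $S$ be the framed surface $C-(D_1\cup D_2)$, and call a curve in $S$ {\it
flat} if it is non-separating with $w=0$. Flat curves are admissible in $C$. The
curves $c_j$ of lemma \ref{basis} are flat, which proves the first assertion.

The kernel of $H_1(S)\to H_1(C)$ is generated by
$\delta=[\partial D_1]=-[\partial D_2]$. A non-separating curve $a\subset S$ can
be slid across either disc from either of its sides. This does not change it as a
curve in $C$, and it changes the pair $([a],w(a))\in H_1(S)\times\Z$ by
\begin{equation}
\label{slide}
\pm(\delta,r)\quad\text{for }D_1,\qquad\pm(-\delta,(m-1)r)\quad\text{for }D_2.
\end{equation}
In particular every admissible curve has a flat representative.

Define a homomorphism $\ell:H_1(S)\to G$ by $\ell([c_j])=\Phi(c_j)$. The set of
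flat curves $a$ with $\Phi(a)=\ell([a])$ contains the $c_j$ and is invariant
under reversal and under all $T_{c_j}^{\pm1}$. By theorem \ref{framed} it
contains all flat curves. Hence $\ell$ is onto. Since $\partial\ell$ is the
natural map $H_1(S)\to H_1(C)$, the kernel of $\partial$ is generated by
$\ell(\delta)$.

Finally slide a flat curve $a$ across $D_1$ with the positive sign $m-1$ times,
and once across $D_2$ with the negative sign. By (\ref{slide}) the result is a
flat curve $a'$ with $[a']=[a]+m\delta$. As $a'$ is isotopic to $a$ in $C$, we get
$m\,\ell(\delta)=\Phi(a')-\Phi(a)=0$.
\qed

\noindent
We turn to fibre sums. Let $Y_1,Y_2$ be smooth projective surfaces with Lefschetz
pencils of hyperplane sections, and let $X_i\to S^2$ be the fibrations obtained by
blowing up the base points. Suppose that a smooth fibre of each is identified
with $C$. Choose product neighbourhoods $C\times D^2$ of these fibres in which
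the exceptional spheres are constant sections, and let $W_i$ be their closed
complements. The fibre sum is
$$
X=W_1\;\cup\;(C\times S^1\times[1,2])\;\cup\;W_2,
$$
glued by the identity of $C$. It is a Lefschetz fibration over $S^2$, with fibre
class $f$. It does not depend on the product structures, since any two are
isotopic.

Off the finitely many critical points there is a vertical tangent bundle $T^v$,
and we put $k=-c_1(T^v)-2f$. This is the canonical class of any almost complex
structure which induces the given orientations and makes the projection
holomorphic. It satisfies $k\cdot f=2g-2$ and agrees on $W_i$ with the canonical
class of $X_i$.

We call the fibre sum {\it full} if $Y_1$ is simply connected, $C$ is a full
divisor on $Y_1$, and the two fibrations have the same set of vanishing cycles on
$C$.

\begin{lemma}
\label{decomposition}
Each surface of the Main Theorem has ample canonical class. It is deformation
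equivalent to a surface with a holomorphic Lefschetz fibration which, as a smooth
fibration, is a full fibre sum.
\end{lemma}

\proof
We first put the three cases into a common form. In case i) let $V$ be the
threefold and $H_1+\ldots+H_8$ the given sum, and put $A=|H_1|$ and
$B=|H_2+\ldots+H_8|$. Each $K_V+4H_j$ is nef, so $K_V+\sum H_j$ is ample.

In case iii) put $Y=\PP^1\times\PP^1$, $d=2$, and let $L$ have bidegree $(p,q)$.
The smooth members of $|L|$ have genus $(p-1)(q-1)\geq6$ and very ample canonical
bundle, so they are not hyperelliptic. In cases ii) and iii) the canonical class
is the pull back of $K_Y+(d-1)L$ from the base $Y$, which is ample. Embed $Y$ by
$|L|$ and let $V$ be the projective cone over it, with additional coordinate $z$.
Let $A$ and $B$ be the systems cut out on $V$ by the forms of degrees $1$ and
$d-1$. After deforming the branch curve we may assume that it is given by a form
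$F$ of degree $d$. The cover is then the surface $z^d=F$ in $V$, which misses the
vertex.

In all cases $V$ has at most one singular point, and both $A$ and $B$ embed $V$. A
general member $Y_1$ of $A$ is simply connected, by the Lefschetz theorem or
because it is isomorphic to $Y$. By theorem \ref{full}, $B$ cuts out a full
divisor on $Y_1$. The smooth members of $|A+B|$ in the regular part of $V$ form a
connected family, so it suffices to treat one of them.

Choose general sections $x_0,x_1$ for $A$ and $y_0,y_1$ for $B$. They have no
common zero. Put $Y_1=\{x_0=0\}$, $Y_2=\{y_0=0\}$ and $C=Y_1\cap Y_2$, and
consider the family of curves
$$
Z=\{x_0+\lambda x_1=y_0+\mu y_1=0\}\subset V\times\PP^1\times\PP^1
\longrightarrow\PP^1\times\PP^1.
$$
Over the lines $\lambda=0$ and $\mu=0$ it restricts to the fibrations $X_1,X_2$ of
Lefschetz pencils on $Y_1,Y_2$. For $\tau\neq0$ let $Q_\tau$ be the smooth rational
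curve $\lambda\mu=\tau$. The part of $Z$ over $Q_\tau$ projects isomorphically
onto
$$
X=\{x_0y_0=\tau x_1y_1\}\in|A+B|.
$$
Indeed the matrix with rows $(x_0,x_1)$ and $(\tau y_1,y_0)$ has rank exactly one
on $X$, and $(1:\lambda)$ is its kernel.

Trivialize $Z$ smoothly over a small bidisc $|\lambda|,|\mu|\leq\rho$. For
$0<|\tau|<\rho^2$ the curve $Q_\tau$ consists of an annulus in the bidisc and the
two discs $|\mu|\geq\rho$ and $|\lambda|\geq\rho$. The part of $X$ over the first
disc is given by
$$
x_0+\tau\mu^{-1}x_1=y_0+\mu y_1=0,\qquad|\mu|\geq\rho.
$$
For $\tau=0$ these equations cut out $W_1$ transversally, away from the
singularity of $V$. Transversality persists for small $\tau$, and so do
non-degenerate critical points with distinct values. So this part is isomorphic to
$W_1$ as a smooth Lefschetz fibration, compatibly with the trivialization on the
boundary. The same holds for the second disc and $W_2$. Thus for small $\tau$ the
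surface $X$ is smooth, lies in the regular part of $V$, and is the fibre sum of
$X_1$ and $X_2$ along $C$.

It remains to compare the vanishing cycles. Let $U\subset A\times B$ be the open
set of pairs of surfaces whose intersection is transversal and misses the
singularity of $V$. The pairs passing through the singularity have codimension
two. The pairs which fail to be transversal at a given regular point are defined
by $x=y=dx\wedge dy=0$. This is an irreducible condition on one-jets, and both
systems surject onto the one-jets. So the complement of $U$ has at most one
component $\mathcal D$ of codimension one. Both pencils have singular members,
because the dual variety of a non-linear smooth surface is a hypersurface. Hence
$\mathcal D$ exists and both of our general lines meet it, transversally. As
$A\times B$ is simply connected, $\pi_1(U)$ is generated by the meridians of
$\mathcal D$, which form one conjugacy class.

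The projection $U\to A$ is a topological fibre bundle over a Zariski open subset,
and the fundamental group of the preimage of this subset surjects onto
$\pi_1(U)$. So the fundamental group of the fibre over $Y_1$ has normal image in
$\pi_1(U)$. This image contains a meridian, hence it is everything. By Zariski's
theorem the loops in the pencil on $Y_1$ already generate it. Therefore every
meridian of $\mathcal D$ is homotopic in $U$ to a meridian within this pencil, and
the vanishing cycles of $X_1$ are those of the whole family over $U$. The same
argument applies to the projection $U\to B$ and to $X_2$.
\qed

\noindent
From now on $X$ is a full fibre sum. The middle circle $S^1\times\{\frac32\}$
divides its base into two closed discs, which we call the two sides. We regard $C$
as the fibre over a point $o$ of this circle. For $\gamma\in H_1(C)$ let
$t_\gamma\in H_2(X)$ be the class of the rim torus $\gamma\times S^1$. It is linear
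in $\gamma$, and $t_\gamma\cdot t_{\gamma'}=t_\gamma\cdot f=0$.

A vanishing path is a path, not necessarily embedded, which runs within one side
from $o$ to a critical value and otherwise avoids the critical values. With a
choice of orientation it determines a vanishing cycle $a$ and the class
$\Theta\in H_2(X,C)$ of a thimble with boundary $a$. On either side the curves $a$
which occur are exactly the admissible ones.

The following lemma is a form of the familiar fact that a factorization of the
identity is Hurwitz equivalent to its conjugates under its own monodromy group,
cf.~\cite{au}. It is the reason for working with a fibre sum.

\begin{lemma}
\label{embedded}
For every vanishing path there is an embedded one on the same side, meeting the
middle circle only in $o$, which has the same vanishing cycle and the same thimble
class up to some $t_\gamma$.
\end{lemma}

\proof
Collapse the middle circle to the point $o$, so that the side becomes a sphere. In
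the complement of the critical values the given path is homotopic to a loop $u$ at
$o$ followed by an embedded vanishing path. Drag $o$ backwards along $u$ by an
isotopy of the sphere which is constant near the critical values. This carries the
embedded path to an embedded path homotopic to the given one. Lift it to an
embedded path in the disc starting at $o$.

In the disc the two paths differ by a product of conjugates of the middle circle
and its inverse. The fibration is a product over this circle. So each factor
leaves the vanishing cycle unchanged and adds a rim torus to the thimble.
\qed

\noindent
Take two embedded paths as in the lemma, on opposite sides, with the same
vanishing cycle $a$ and with thimbles $\Theta_1,\Theta_2$. Join them to a smooth
arc, and insert over a short piece of it near $o$ the trace of an isotopy between
the two boundary curves. The result is a smoothly embedded sphere whose class
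maps to $\Theta_1-\Theta_2$ in $H_2(X,C)$. This is the smooth version of the
matching construction of Donaldson and Seidel, see \cite{amp}. We call the sphere,
and also its class, a {\it matching sphere} with waist $a$. By lemma
\ref{embedded} every admissible curve is a waist.

\begin{lemma}
\label{spheres}
The following classes have square $-2$, are orthogonal to $k$, and are represented
by smoothly embedded spheres:
\begin{itemize}
\item the matching spheres $s$. If $s$ has waist $a$, then $f\cdot s=0$ and
$t_\gamma\cdot s=\langle\gamma,a\rangle$, and every $s+nt_a$ is a matching sphere
with waist $a$,
\item all classes $\zeta+t_\gamma$ and $\e+t_\gamma$, for two fixed classes
$\zeta,\e$ with
$$
f\cdot\zeta=\e\cdot\zeta=1,\qquad\zeta\cdot t_\gamma=\e\cdot t_\gamma=0.
$$
\end{itemize}
Moreover $X$ is simply connected.
\end{lemma}

\proof
Choose an almost complex structure which is standard near the critical points and
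makes the projection holomorphic. A matching sphere is totally real. At its poles
it is the real plane in a chart where the projection is $z_1^2+z_2^2$, and
elsewhere its tangent planes project onto real lines. So its normal bundle is its
tangent bundle with the opposite orientation, and $TX$ restricts to a complexified
real bundle. This gives $s^2=-2$ and $k\cdot s=0$.

The sphere misses some fibre, and its part over the middle circle is $a$. This
gives the two intersection numbers, for the appropriate orientation of $S^1$.
Letting the arc wind around the annulus on the first side adds any multiple of
$t_a$.

The pencils have at least two base points, since $g>0$. Let $e_1,e_2\subset X_1$
and $e_3\subset X_2$ be distinct exceptional spheres, meeting $C$ in
$p_1,p_2,p_3$. Given a path $\beta:[1,2]\to C$ from $p_1$ to $p_3$, join the discs
$e_1\cap W_1$ and $e_3\cap W_2$ by the annulus $\{(\beta(v),\theta,v)\}$. This is a
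section $\zeta$, whose normal bundle is $T^v$. Trivializing $TC$ along $\beta$ shows
that $\zeta^2=e_1^2+e_3^2=-2$, and then $k\cdot\zeta=2-2=0$. Changing $\beta$ by a
loop adds an arbitrary $t_\gamma$. A rim torus can be chosen disjoint from $\zeta$.

Given an embedded arc $\alpha\subset C$ from $p_1$ to $p_2$, join the discs
$e_1\cap W_1$ and $e_2\cap W_1$ by the annulus
$\alpha\times S^1\subset\partial W_1$. Round the corners and push the sphere into
the interior of $W_1$. Suitably oriented, this sphere $\e$ is homologous in $X_1$
to $e_2-e_1$, by means of $\alpha\times D^2$. Computing in $X_1$ we find $\e^2=-2$,
$k\cdot\e=0$ and $\e\cdot\zeta=\e\cdot e_1=1$. The sphere misses the rim tori.
Dragging $p_2$ along a loop which avoids $p_1$ gives another embedded arc, and
this adds an arbitrary $t_\gamma$ to $\e$.

Since there is a section, $\pi_1(X)$ is the quotient of $\pi_1(C)$ by all vanishing
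cycles. So it is a quotient of $\pi_1(X_1)$, which is trivial.
\qed

\begin{thm}
\label{span}
In a full fibre sum the matching spheres span $f^\perp\cap k^\perp$. Together with
$\zeta$ they span $k^\perp$.
\end{thm}

\proof
Let $M\subset f^\perp\cap k^\perp$ be the span of the matching spheres. By lemma
\ref{spheres} it contains $t_a$ for all admissible $a$, so by lemma \ref{linear} it
contains all $t_\gamma$.

Let $P\subset H_2(X,C)$ be the span of the thimbles of both sides, and let $C'$ be
the fibre over a second point of the middle circle. All thimbles can be pushed off
$C'$, and those of a distinguished system of paths generate $H_2(X-C',C)$. By the
exact sequence of the triple $(X,X-C',C)$, the group $P$ consists of the classes
which have intersection number zero with $C'$. So the sequence of the pair $(X,C)$
gives an exact sequence
$$
0\longrightarrow f^\perp/(M+\Z f)\longrightarrow G
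\stackrel{\partial}{\longrightarrow}H_1(C),
$$
where $G$ is the quotient of $P$ by the image of $M$.

An admissible curve $a$ bounds thimbles on both sides. By lemma \ref{embedded}, any
two such thimbles on opposite sides differ by a matching sphere and a rim torus.
Hence all thimbles with boundary $a$ have the same class $\Phi(a)\in G$. These
classes generate $G$, and $\Phi(\bar a)=-\Phi(a)$ and $\partial\Phi(a)=[a]$.

Take vanishing paths on the first side with cycles $a,b$ and thimbles
$\Theta_a,\Theta_b$. Precede the first path by the loop which follows the second
one and encircles its critical value, in either direction. By the Picard-Lefschetz
formula the new path has the cycle $T_b^{\pm1}a$ and the thimble class
$\Theta_a\pm\langle a,b\rangle\Theta_b$. So lemma \ref{linear} applies to $\Phi$, and
\begin{equation}
\label{bound}
\#\bigl(f^\perp/(M+\Z f)\bigr)\leq(2g-2)/r.
\end{equation}

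On the other hand $k$ induces a homomorphism
$$
\bar k:f^\perp/(M+\Z f)\longrightarrow\Z/(2g-2).
$$
By the definition of $r$ there is a class $y\in H_2(Y_1)$ with
$(K_{Y_1}+C)\cdot y=r$. The class $y-(y\cdot C)e_1$ in $X_1$ is orthogonal to the
fibre, so it is represented in $W_1$ and gives a class in $f^\perp$. The canonical
class takes the value $K_{Y_1}\cdot y+C\cdot y=r$ on it. Thus the image of $\bar k$
has at least $(2g-2)/r$ elements, and by (\ref{bound}) the map $\bar k$ is
injective.

Every $x\in f^\perp\cap k^\perp$ is therefore of the form $x'+nf$ with $x'\in M$.
Intersecting with $k$ shows $n=0$. The second claim follows from $f\cdot\zeta=1$.
\qed

\noindent
We pass from spheres to isometries by the criterion which is also used in
\cite{fm} and \cite{l}.

\begin{thm}[{\cite[\S5.3]{e}}]
\label{ebeling}
Let $\Lambda$ be a non-degenerate even lattice spanned by a set $\Delta$ of vectors
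of square $-2$, and let $\Gamma$ be the group generated by the reflections in these
vectors. Suppose that $\Delta$ lies in one $\Gamma$-orbit and contains elements
$\lambda_1,\ldots,\lambda_6$ with
\begin{gather*}
\lambda_2\cdot\lambda_3=\lambda_2\cdot\lambda_5=\lambda_3\cdot\lambda_5=-2,\\
\lambda_1\cdot\lambda_2=\lambda_5\cdot\lambda_6=\lambda_2\cdot\lambda_4
=\lambda_3\cdot\lambda_4=\lambda_4\cdot\lambda_5=1,
\end{gather*}
all other pairs being orthogonal. Then $\Gamma$ is the group of all isometries of
real spinor norm one which act trivially on $\Lambda^*/\Lambda$, and
$\Gamma\cdot\Delta$ is the set of all $v$ with $v^2=-2$ and $v\cdot\Lambda=\Z$.
\end{thm}

\begin{thm}
\label{existence}
Let $X$ be a full fibre sum with $k^2>0$, and let $k_0$ be a primitive class
proportional to $k$. Then:
\begin{itemize}
\item $O'_k$ is generated by reflections in smoothly embedded spheres of square
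$-2$, and all its elements are induced by diffeomorphisms,
\item every class $v\in k^\perp$ with $v^2=-2$ and $v\not\equiv k_0\bmod2$ is
represented by a smoothly embedded sphere,
\item $k^\perp$ contains two mutually orthogonal hyperbolic planes.
\end{itemize}
\end{thm}

\proof
The lattice $\Lambda=k^\perp$ is non-degenerate, and it is even because $k$ is
characteristic. Let $\Delta$ be the set of classes listed in lemma \ref{spheres}. It
spans $\Lambda$ by theorem \ref{span}.

Two elements of $\Delta$ with product one are conjugate under their reflections.
So all $\zeta+t_\gamma$ are conjugate to $\e$, and all $\e+t_\gamma$ to $\zeta$. The
waist $a$ of a matching sphere $s$ is primitive in $H_1(C)$, so
$(\zeta+t_\gamma)\cdot s=\zeta\cdot s+\langle\gamma,a\rangle$ equals one for some
$\gamma$. Thus $\Delta$ lies in one orbit.

Choose admissible curves $a,b$ with $\langle a,b\rangle=1$, and matching spheres
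$s_a,s_b$ with these waists. Adding a multiple of $t_a$ to $s_a$ we arrange
$s_a\cdot s_b=0$. Then $s_a,t_b$ and $s_b,t_a$ span two orthogonal hyperbolic
planes. Adding combinations of $t_a$ and $t_b$ to $\zeta$ and to $\e$ we make both
orthogonal to $s_a$ and $s_b$. Now
$$
\lambda_1=s_a,\quad\lambda_2=\zeta-t_b,\quad\lambda_3=\zeta,\quad
\lambda_4=\e,\quad\lambda_5=\zeta+t_a,\quad\lambda_6=s_b
$$
have the products required in theorem \ref{ebeling}.

Let $h\in O'_k$. Since $H_2(X)$ is unimodular it maps onto $\Lambda^*$, and
$hx-x\in\Lambda$ for all $x\in H_2(X)$. So the restriction of $h$ to $\Lambda$ acts
trivially on $\Lambda^*/\Lambda$. It has spinor norm one, hence it is a product of
reflections in elements of $\Delta$. These reflections, taken on $H_2(X)$, lie in
$O'_k$. Their product agrees with $h$ on $\Lambda$ and on $k$, so it equals $h$. The
reflection in an embedded sphere of square $-2$ is induced by a diffeomorphism
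\cite{fm1}. This proves the first claim, and it shows that all classes in
$\Gamma\cdot\Delta$ are represented by embedded spheres.

If $v\in\Lambda$ has square $-2$ and $v\cdot\Lambda\neq\Z$, then
$\frac12v\in\Lambda^*$. Choose $x\in H_2(X)$ mapping to it. Then $2x-v$ is
orthogonal to $\Lambda$, so it is a multiple of $k_0$. Since $v$ is primitive,
$v\equiv k_0\bmod2$. This proves the second claim.
\qed

\heading{Restrictions from Seiberg-Witten invariants}
Let $X$ be simply connected with $b^+>1$. After a choice of orientation for the
maximal positive definite subspaces, the Seiberg-Witten invariant is an integer
valued function $SW$ on the characteristic classes. Let $\nu:O\to\{\pm1\}$ be the
real spinor norm. An isometry $h$ which is induced by a diffeomorphism satisfies
\begin{equation}
\label{natural}
SW(hc)=\nu(h)\,SW(c).
\end{equation}

\begin{thm}[\cite{w},\cite{fm2}]
\label{sw}
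Let $X$ be a simply connected minimal surface of general type with $b^+>1$, and
let $\chi=(1+b^+)/2$ be its holomorphic Euler characteristic. Then $SW(c)\neq0$ if
and only if $c=\pm k$, and $SW(-k)=(-1)^\chi SW(k)$.
\end{thm}

\begin{lemma}[cf.~\cite{fm1}]
\label{conjugation}
A surface which is deformation equivalent to its complex conjugate has a
diffeomorphism $\sigma$ with $\sigma_*k=-k$.
\end{lemma}

\proof
The identity map to the conjugate surface preserves the orientation and reverses
the canonical class. Compose it with a diffeomorphism given by the deformation,
which preserves the canonical class.
\qed

\noindent
The lemma applies whenever the ambient variety and the line bundle are defined
over the reals, and so always in case iii). The following theorem completes the
proof of the Main Theorem.

\begin{thm}
\label{final}
Let $X$ be a surface as in the Main Theorem and let $\psi:\Diff(X)\to O$ be the
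action on homology. The conclusions of theorem \ref{existence} hold for $X$, and
$$
\im\psi\cap O_k=O'_k.
$$
If no diffeomorphism reverses $k$, then $\im\psi=O'_k$. If $\sigma$ reverses $k$,
then
$$
\im\psi=O'_k\cdot\{\sigma_*,\id\}
=\{h\in O\mid hk=\eta k\text{ and }\nu(h)=\eta^\chi\text{ for some }\eta=\pm1\}.
$$
\end{thm}

\proof
By lemma \ref{decomposition} the surface is minimal of general type, and there is a
diffeomorphism to a full fibre sum which preserves $k$. So $X$ is simply connected
and theorem \ref{existence} applies. In particular $O'_k\subset\im\psi$ and $b^+>1$.

Conversely let $h\in\im\psi$. By (\ref{natural}) and theorem \ref{sw} we have
$hk=\eta k$ with $\eta=\pm1$, and $\nu(h)=\eta^\chi$. The isometries with these
properties form a group in which $O'_k$ is the kernel of $\eta$. Hence $\im\psi$ is
this group or $O'_k$, according to whether $\eta$ takes the value $-1$ on it or not.
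\qed

\begin{cor}
Let $X$ be a surface as in the Main Theorem. Then:
\begin{itemize}
\item every class in $H_2(X)$ which is not proportional to $k$ has an infinite orbit
under $\Diff(X)$,
\item two classes which are related by an isometry fixing $k$ are related by a
diffeomorphism, and so have the same minimal genus,
\item a class $v\not\equiv k_0\bmod2$ of square $-2$ is represented by a smoothly
embedded sphere if and only if $k\cdot v=0$.
\end{itemize}
\end{cor}

\proof
The two hyperbolic planes of theorem \ref{existence} form a direct summand of
$H_2(X)$. Identify it with the lattice of integral $2\times2$ matrices, with twice
the determinant as quadratic form. By the theorem on elementary divisors each of
its vectors is orthogonal to some hyperbolic plane in it. So for any $x\in H_2(X)$
there is a hyperbolic plane $E$ orthogonal to both $x$ and $k$.

Suppose that $x$ is not proportional to $k$. Choose $y\in k^\perp\cap E^\perp$ with
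$x\cdot y\neq0$, and an isotropic vector $u\neq0$ in $E$. The Eichler transformation
$$
z\longmapsto z+(z\cdot u)y-(z\cdot y)u-\tfrac12y^2(z\cdot u)u
$$
is unipotent and fixes $k$, so it lies in $O'_k$. Its $n$-th power sends $x$ to
$x-n(x\cdot y)u$, which proves the first claim.

The isometry which is $-\id$ on $E$ and the identity on $E^\perp$ fixes $x$ and $k$
and has spinor norm $-1$. So $x$ has the same orbit under $O'_k$ as under $O_k$,
which is the second claim.

Finally, if $v$ is represented by a sphere, then its reflection is induced by a
diffeomorphism, so $k+(k\cdot v)v=\pm k$. As $k^2>0>v^2$, this forces $k\cdot v=0$.
The converse is part of theorem \ref{existence}.
\qed

\begin{thebibliography}{A/M/P}

\bibitem[A/A/K]{aak} Akhmedov, A., Auroux, D., Katzarkov, L.: {\sl Canonical
symplectic forms on Horikawa surfaces}, (preprint arXiv:2612.00600)
\bibitem[A/K]{ak} Akhmedov, A., Katzarkov, L.: {\sl Diffeomorphisms between Horikawa
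surfaces on the Noether line}, (preprint arXiv:2612.00580)
\bibitem[A]{au} Auroux, D.: {\sl Fiber sums of genus 2 Lefschetz fibrations},
Turkish J. Math. 27(2003), 1-10
\bibitem[A/M/P]{amp} Auroux, D., Mu\~noz, V., Presas, F.: {\sl Lagrangian
submanifolds and Lefschetz pencils}, J. Symplectic Geom. 3(2005), 171-219
\bibitem[B/S]{bs} Banerjee, I., Salter, N.: {\sl Monodromy and vanishing cycles for
sufficiently ample linear systems on simply connected surfaces}, (preprint
arXiv:2512.04018)
\bibitem[B]{be} Beauville, A.: {\sl Le groupe de monodromie des familles
universelles d'hypersurfaces et d'intersections compl\`etes}, in: LNM 1194,
Springer (1986), 8-18
\bibitem[C/S]{cs} Calderon, A., Salter, N.: {\sl Framed mapping class groups and the
monodromy of strata of abelian differentials}, J. Eur. Math. Soc. 25(2023),
4719-4790
\bibitem[D]{d} Donaldson, S.: {\sl Polynomial invariants for smooth four-manifolds},
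Topology 29(1990), 257-315
\bibitem[E]{e} Ebeling, W.: {\sl The Monodromy Groups of Isolated Singularities of
Complete Intersections}, LNM 1293, Springer (1987)
\bibitem[E/O]{eo} Ebeling, W., Okonek, C.: {\sl On the diffeomorphism groups of
certain algebraic surfaces}, Enseign. Math. 37(1991), 249-262
\bibitem[F]{f} Freedman, M.: {\sl The topology of four-dimensional manifolds}, J.
Diff. Geom. 17(1982), 357-453
\bibitem[F/M1]{fm1} Friedman, R., Morgan, J.: {\sl On the diffeomorphism types of
certain algebraic surfaces I}, J. Diff. Geom. 27(1988), 297-369
\bibitem[F/M2]{fm2} Friedman, R., Morgan, J.: {\sl Algebraic surfaces and
Seiberg-Witten invariants}, J. Algebraic Geom. 6(1997), 445-479
\bibitem[F/M]{fm} Friedman, R., Morgan, J.: {\sl Smooth Four-Manifolds and Complex
Surfaces}, Springer (1994)
\bibitem[H/J]{hj} Humphries, S., Johnson, D.: {\sl A generalization of winding
number functions on surfaces}, Proc. London Math. Soc. 58(1989), 366-386
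\bibitem[K]{ki} Kirby, R. (ed.): {\sl Problems in low-dimensional topology}, in:
Geometric Topology (Athens, GA, 1993), Amer. Math. Soc. (1997), 35-473
\bibitem[La]{la} Lamotke, K.: {\sl The topology of complex projective varieties
after S. Lefschetz}, Topology 20(1981), 15-51
\bibitem[L\"o]{l} L\"onne, M.: {\sl On the diffeomorphism groups of elliptic
surfaces}, (preprint alg-geom/9507007), Math. Ann. 310(1998), 103-117
\bibitem[R]{rw} Randal-Williams, O.: {\sl Homology of the moduli spaces and mapping
class groups of framed, $r$-Spin and Pin surfaces}, J. Topol. 7(2014), 155-186
\bibitem[S]{s} Salter, N.: {\sl Monodromy and vanishing cycles in toric surfaces},
Invent. Math. 216(2019), 153-213
\bibitem[Wa]{wall} Wall, C.T.C.: {\sl Diffeomorphisms of 4-manifolds}, J. London
Math. Soc. 39(1964), 131-140
\bibitem[W]{w} Witten, E.: {\sl Monopoles and four-manifolds}, Math. Res. Letters
1(1994), 769-796

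\end{thebibliography}
\end{document}
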